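# A simple proof of the Pan–Sun bounds for restricted sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ consist of the sums $a+b$ with $a\in A$, $b\in B$ and $a-b\notin S$, where $A,B,S$ are finite sets in an abelian group $G$, and let some element of $C$ have at most $m$ representations in $A+B$. Pan and Sun proved that $|C|\ge |A|+|B|-|S|-m$ for torsion-free or elementary abelian $G$, and that $|C|\ge |A|+|B|-2|S|-m$ for $G$ with cyclic torsion subgroup. We obtain these bounds, and the two more general theorems behind them, from one short induction. The only fact about polynomials that it needs is that $x-a$ divides $x^n-a^n$.

## 1. Introduction

Throughout this note, $A$ and $B$ are finite nonempty sets in an abelian group. For an element $c$ of the sumset $A+B$, put
$$\nu_{A,B}(c)=|\{(a,b)\in A\times B:\ a+b=c\}|.$$
The classical inequality of Kemperman and Scherk (cf. [Ke], [Sc]) reads
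$$|A+B|\ge |A|+|B|-\min_{c\in A+B}\nu_{A,B}(c).$$

Sums of distinct elements are harder to count. Modulo a prime they are the subject of the Erdős–Heilbronn conjecture, which was settled by Dias da Silva and Hamidoune [DH] and reproved with polynomials by Alon, Nathanson and Ruzsa [ANR]. For arbitrary abelian groups, Lev [Le] conjectured that
$$|\{a+b:\ a\in A,\ b\in B,\ a\ne b\}|\ge |A|+|B|-2-\min_{c\in A+B}\nu_{A,B}(c).\tag{1.1}$$

In connection with this conjecture, Pan and Sun [PS] established the following three theorems. We shall prove all of them in full.

**Theorem 1.1.** *Suppose that $A$ and $B$ lie in a field $F$. Given $P\in F[x,y]$, put*
$$C=\{a+b:\ a\in A,\ b\in B,\ P(a,b)\ne0\}.$$
*Then every $c\in C$ satisfies*
$$|C|\ge |A|+|B|-\deg P-\nu_{A,B}(c).\tag{1.2}$$

**Theorem 1.2.** *Suppose that $A$ and $B$ lie in an abelian group $G$ with cyclic torsion subgroup. Given integers $m_i,n_i\ge0$ and elements $d_i\in G$ for $1\le i\le l$, put*
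$$C=\{a+b:\ a\in A,\ b\in B,\ m_ia-n_ib\ne d_i\ \text{ for }1\le i\le l\}.$$
*Then every $c\in C$ satisfies*
$$|C|\ge |A|+|B|-\sum_{i=1}^l(m_i+n_i)-\nu_{A,B}(c).\tag{1.3}$$

The third theorem is deduced from these two, essentially as in [PS].

**Theorem 1.3.** *For finite nonempty sets $A,B,S$ in an abelian group $G$, put*
$$C=\{a+b:\ a\in A,\ b\in B,\ a-b\notin S\},$$
*and let $c\in C$.*

(i) *When $G$ is torsion-free or elementary abelian, $|C|\ge |A|+|B|-|S|-\nu_{A,B}(c)$.*

(ii) *When $G$ has cyclic torsion subgroup, $|C|\ge |A|+|B|-2|S|-\nu_{A,B}(c)$.*

*Proof.* In (i), the subgroup generated by $A\cup B\cup S$ is isomorphic to $R^n$, where $R$ is $\mathbb Z$ or $\mathbb Z/p\mathbb Z$ with $p$ prime. Reading coordinates as coefficients embeds it additively in $R[t]$, and hence in the fraction field of $R[t]$. Now use Theorem 1.1 with $P=\prod_{s\in S}(x-y-s)$.

Part (ii) is Theorem 1.2 with $l=|S|$, $\{d_1,\dots,d_l\}=S$ and all $m_i=n_i=1$. ∎

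*Remark 1.1.* A recent preprint of Wang [W] proves (1.1) by a long argument. This gives the case $S=\{0\}$ of (ii) in every abelian group, but it contains neither (i) nor the case of general $S$.

The original proofs of Theorems 1.1 and 1.2 decompose a polynomial by Alon's Combinatorial Nullstellensatz [A], count the roots of a cofactor along a line, and then exploit a double root. The simplest earlier argument we know is Petrov's [P, Theorems 3 and 5], written for the restriction $a\ne b$ and a uniquely represented $c$. Extended to the theorems above, it has four steps.

1. Establish the coefficient formula of Lasoń [La] and Karasev–Petrov [KP], a form of Lagrange interpolation.
2. Deduce the theorem of Alon and Füredi [AF] on polynomials that vanish at all but one point of a grid.
3. Discard elements until $c$ is uniquely represented (cf. [Le, Proposition 4.1]).
4. Multiply the restricting polynomial by one linear factor for each element of $C\setminus\{c\}$.

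We keep the fourth step and replace the other three by a single induction, which removes one row or column of $A\times B$ at a time. It uses no Nullstellensatz, interpolation or root counting, it keeps track of no coefficient, and it treats all values of $\nu_{A,B}(c)$ together.

Section 2 contains this induction, and Section 3 derives Theorems 1.1 and 1.2 from it.

## 2. A preparatory lemma

**Lemma 2.1.** *Suppose that $A$ and $B$ lie in a field $F$, and that $f\in F[x,y]$ is nonzero at exactly $N\ge1$ points of $A\times B$. Then*
$$|A|+|B|\le N+\deg f+1.\tag{2.1}$$

*Proof.* We use induction on $|A|+|B|$. The case $|A|=|B|=1$ is trivial, so by symmetry let $|A|\ge2$. Choose $a\in A$ so that $f$ is still nonzero somewhere on $A'\times B$, where $A'=A\setminus\{a\}$.

If $f$ is nonzero somewhere on the removed row $\{a\}\times B$, then it is nonzero at no more than $N-1$ points of $A'\times B$.

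If $f$ vanishes on that row, replace $f$ by
$$g(x,y)=\frac{f(x,y)-f(a,y)}{x-a}.$$
This is a polynomial of degree at most $\deg f-1$, because $x-a$ divides each $x^n-a^n$. On $A'\times B$ it equals $f(x,y)/(x-a)$, so it is nonzero there at the same $N$ points as $f$.

In either case $N+\deg f$ has dropped by at least one, while $|A|+|B|$ has dropped by exactly one. The induction hypothesis now gives (2.1). ∎

*Remark 2.1.* The inequality (2.1) is not itself new: it also follows from the Alon–Füredi bound on the number of nonzero values on a grid [AF, Theorem 5]. Division by $x-a$ is the step in Michałek's proof [M] of the Combinatorial Nullstellensatz, and related differencing arguments are familiar from Problem 6 of the 2007 International Mathematical Olympiad. What we add is to run the induction on the quantity $N+\deg f$, so that any row can be paid for, by a nonzero value or by a unit of degree.

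*Remark 2.2.* The lemma says no more than Theorem 1.1 requires. Indeed, apply that theorem over $F(t)$ to the sets $A$, $tB$ and the polynomial $f(x,y/t)$. The sums $a+tb$ are all distinct, so $|C|=N$ and $\nu_{A,tB}(c)=1$, and (1.2) becomes (2.1). Thus every proof of Theorem 1.1 also proves Lemma 2.1.

## 3. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Following Petrov, consider
$$f(x,y)=P(x,y)\prod_{c'\in C\setminus\{c\}}(x+y-c').$$
For $(a,b)\in A\times B$, we have $f(a,b)\ne0$ exactly when $P(a,b)\ne0$ and $a+b=c$. There is at least one such pair, since $c\in C$, and there are at most $\nu_{A,B}(c)$. As $\deg f=\deg P+|C|-1$, Lemma 2.1 yields
$$|A|+|B|\le \nu_{A,B}(c)+\deg P+|C|,$$
which is (1.2). ∎

*Proof of Theorem 1.2.* As in [PS], we pass to $\mathbb C^*$ and invert $B$. The subgroup generated by $A$, $B$ and the $d_i$ is finitely generated and has cyclic torsion subgroup, so it has the form $\mathbb Z/h\mathbb Z\oplus\mathbb Z^r$. It is therefore isomorphic to the subgroup of $\mathbb C^*$ generated by a primitive $h$th root of unity and $r$ distinct primes. After this identification, $C$ is the set of products $ab$ with $(a,b)\in A\times B$ and
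$$a^{m_i}b^{-n_i}\ne d_i\qquad(1\le i\le l).\tag{3.1}$$

Consider
$$f(x,y)=\prod_{i=1}^l(x^{m_i}y^{n_i}-d_i)\prod_{c'\in C\setminus\{c\}}(x-c'y).$$
For $(a,b)\in A\times B$, we have $f(a,b^{-1})\ne0$ exactly when (3.1) holds and $ab=c$. Again the number of such pairs lies between $1$ and $\nu_{A,B}(c)$. As $\deg f=\sum_i(m_i+n_i)+|C|-1$, Lemma 2.1 for the sets $A$ and $\{b^{-1}:b\in B\}$ yields
$$|A|+|B|\le \nu_{A,B}(c)+\sum_{i=1}^l(m_i+n_i)+|C|,$$
which is (1.3). ∎

*Remark 3.1.* Both proofs count only those representations of $c$ that obey the restriction defining $C$. Hence all three theorems remain true with this possibly smaller count in place of $\nu_{A,B}(c)$. Petrov [P] noted the same refinement in the case he treated.

## References

[A] N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. **8** (1999), 7–29.

[AF] N. Alon and Z. Füredi, *Covering the cube by affine hyperplanes*, European J. Combin. **14** (1993), 79–83.

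[ANR] N. Alon, M. B. Nathanson and I. Z. Ruzsa, *The polynomial method and restricted sums of congruence classes*, J. Number Theory **56** (1996), 404–417.

[DH] J. A. Dias da Silva and Y. O. Hamidoune, *Cyclic spaces for Grassmann derivatives and additive theory*, Bull. London Math. Soc. **26** (1994), 140–146.

[KP] R. N. Karasev and F. V. Petrov, *Partitions of nonzero elements of a finite field into pairs*, Israel J. Math. **192** (2012), 143–156.

[Ke] J. H. B. Kemperman, *On small sumsets in an abelian group*, Acta Math. **103** (1960), 63–88.

[La] M. Lasoń, *A generalization of Combinatorial Nullstellensatz*, Electron. J. Combin. **17** (2010), Note 32.

[Le] V. F. Lev, *Restricted set addition in abelian groups: results and conjectures*, J. Théor. Nombres Bordeaux **17** (2005), 181–193.

[M] M. Michałek, *A short proof of Combinatorial Nullstellensatz*, Amer. Math. Monthly **117** (2010), 821–823; arXiv:0904.4573.

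[PS] H. Pan and Z.-W. Sun, *Restricted sumsets and a conjecture of Lev*, Israel J. Math. **154** (2006), 21–28.

[P] F. Petrov, *Restricted product sets under unique representability*, arXiv:1512.01673.

[Sc] P. Scherk, *Distinct elements in a set of sums*, Amer. Math. Monthly **62** (1955), 46–47.

[W] Y. Wang, *On three conjectures of Lev on restricted sumsets*, preprint (2026), arXiv:2612.06900.
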